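\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\clra}{\overset{*}{\longrightarrow}}

\begin{document}

\title[Canonical cliques in random graphs]{A short proof of the canonical Ramsey theorem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H os and Rado showed that however the edges of a large complete graph are coloured, some copy of $K_\ell$ is monochromatic, rainbow, min-coloured, or max-coloured. Kam\v cev and Schacht proved that for $\ell\geq4$ the random graph $G(n,p)$ asymptotically almost surely has the same property when $p\geq Cn^{-2/(\ell+1)}$, which is optimal up to the constant. Their proof constructs a sequence of dense models by means of the Conlon--Gowers transference principle.

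We give a short proof based on one application of the hypergraph container theorem. Each vertex records its most frequent colours, and all other colours are merged at random into boundedly many classes. The argument extends to ordered graphs containing a cycle and to uniform hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring question in probabilistic combinatorics is how sparse a random graph can be while still inheriting a Ramsey property of the complete graph. For a fixed number of colours it was answered by R\"odl and Ruci\'nski~\cite{RR93,RR95}. Let $G\longrightarrow(H)_r$ mean that $G$ contains a monochromatic copy of $H$ whenever its edges are coloured with $r$ colours. For cliques their result reads as follows.

\begin{thm}[R\"odl \& Ruci\'nski]\label{thm:RR}
For all $r\geq2$ and $\ell\geq3$ there are $c,C>0$ such that
\[
\lim_{n\to\infty}\PP\big(G(n,p)\longrightarrow(K_\ell)_r\big)=
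\begin{cases}
0&\text{if $p\leq cn^{-2/(\ell+1)}$,}\\
1&\text{if $p\geq Cn^{-2/(\ell+1)}$.}
\end{cases}
\]
\end{thm}

If any number of colours may be used, further patterns have to be admitted. All our graphs have ordered vertex sets, and $G(n,p)$ has vertex set $[n]$. A colouring $\phi$ of the edges of a clique is \emph{canonical} if it is
\begin{enumerate}[label=\upshape(\textit{\alph*})]
\item \emph{monochromatic}, that is, constant,
\item \emph{rainbow}, that is, injective,
\item a \emph{min-colouring}, that is, $\phi(e)=\phi(e')$ if and only if $\min e=\min e'$, or
\item a \emph{max-colouring}, that is, $\phi(e)=\phi(e')$ if and only if $\max e=\max e'$.
\end{enumerate}
We write $G\clra(K_\ell)$ if every $\phi\colon E(G)\to\NN$ is canonical on some copy of $K_\ell$ in~$G$. Erd\H os and Rado~\cite{ER} showed that these four patterns suffice.

\begin{thm}[Erd\H os \& Rado]\label{thm:ER}
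For every $\ell\geq3$ there is an $R$ with $K_R\clra(K_\ell)$.
\end{thm}

The purpose of this note is to give a short proof of the random version of this theorem, which is due to Kam\v cev and Schacht~\cite{KS}.

\begin{thm}[Kam\v cev \& Schacht]\label{thm:main}
For every $\ell\geq4$ there is a $C>0$ such that, whenever $p=p(n)\geq Cn^{-2/(\ell+1)}$,
\[
\lim_{n\to\infty}\PP\big(G(n,p)\clra(K_\ell)\big)=1\,.
\]
\end{thm}

For $\ell\geq 4$ the last three patterns need at least three colours, so by Theorem~\ref{thm:RR} the bound on $p$ is optimal up to the value of $C$.

The proof in~\cite{KS} follows the distinction between locally bounded and unbounded colourings used for complete graphs by Lefmann and R\"odl~\cite{LR} and by Alon, Jiang, Miller, and Pritikin~\cite{AJMP}. Both cases rely on the transference principle of Conlon and Gowers~\cite{CG}. The unbounded case requires an iterated construction of dense models, and a form of the principle that has to be extracted from the proofs in~\cite{CG}. Our proof has no such case distinction or iteration, and it never counts cliques in the random graph. It uses Ramsey's theorem, Theorem~\ref{thm:ER}, Chernoff's inequality, and the standard form of the hypergraph container theorem~\cite{BMS,ST}.

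Here is an outline. To apply containers we need a bounded number of possible colours for each edge. We let every vertex record its $q$ most frequent colours, where $q$ is a large constant, and an edge keeps its colour if one of its ends has recorded it. Up to renaming the colours there are only $e^{O(n\log n)}$ possible records, few enough for a union bound. On all other edges we replace the colour by one of $q$ \emph{labels}, assigned to the colours at random. Equal labels tell us nothing, but distinct labels certify distinct colours. We therefore forbid canonical cliques in the retained colours and rainbow cliques in the labels.

A greedy argument shows that each container has $\Omega(n^2)$ pairs $uv$ on which it permits only labels from $P_u\cup P_v$, for some sets $P_v$ of bounded size. The constants here do not depend on~$q$. Since the labels were assigned at random, for large $q$ only few edges can carry such a label. Hence the random graph has far too few edges among these pairs, and this is exponentially unlikely.

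Several of these ideas have been used before. The union bound over containers follows the proof of Theorem~\ref{thm:RR} by Nenadov and Steger~\cite{NS}. Alvarado, Kohayakawa, Morris, and Mota~\cite{AKMMlist} adapted that proof to canonical colourings from bounded lists that are fixed before the random graph is exposed. Random grouping of colour classes appears in the work of Kohayakawa, Konstadinidis, and Mota~\cite{KKM} on proper colourings, and colours are also grouped in~\cite{KS}. Merging was combined with containers by Alvarado, Kohayakawa, Morris, Mota, and Ortega~\cite{AKMMO} for the canonical van der Waerden theorem. Closest in outline is the canonical Rado theorem for random sets of Lou, Wang, Wu, and Yan~\cite{LWWY}. They keep the large colour classes, merge the small ones, and use a dense count whose constants do not depend on the palette. In a graph, every vertex may have its own large colour classes. What we add is a way of handling this, through the union bound over the records and the greedy construction of the sets $P_v$.

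\subsection*{Organisation}
In Section~\ref{sec:main} we state two deterministic lemmata and derive Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:encode} and~\ref{sec:greedy}. Section~\ref{sec:remarks} treats deleted edges, general graphs, and hypergraphs.

\section{Proof of the main result}\label{sec:main}

\subsection{Lists and labels}
Fix $\ell\geq4$ and put $m=\binom\ell2$. Let $R$ be given by Theorem~\ref{thm:ER}. By Ramsey's theorem we can fix $N$ with $K_N\longrightarrow(K_R)_2$. Note that $N\geq R\geq\ell$. We set
\begin{equation}\label{eq:constants}
M=N^4\,,\qquad \alpha=\frac1{2N^2}\,,\qquad\text{and}\qquad q=\frac{2^9M}{\alpha^2}\,.
\end{equation}
Let $Q$ be a set of $q$ \emph{labels}, disjoint from the set $\NN$ of colours. A \emph{list system} is a family $L=(L_v)_{v\in[n]}$ of $q$-element subsets of $[qn]$. There are at most $(qn)^{qn}$ list systems.

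For each list system $L$ we define an $m$-uniform hypergraph $\cH_L$ on the vertex set
\[
V(\cH_L)=\big\{(uv,c)\colon uv\in[n]^{(2)}\text{ and }c\in L_u\cup L_v\cup Q\big\}\,.
\]
Its hyperedges are the subsets of $V(\cH_L)$ of the form $\{(e,\psi(e))\colon e\in U^{(2)}\}$, where $U$ is an $\ell$-subset of $[n]$ and
\begin{itemize}
\item either $\psi$ takes all its values in $\NN$ and is canonical,
\item or $\psi$ takes all its values in $Q$ and is injective.
\end{itemize}
We call $U$ the \emph{support} of the hyperedge.

The first lemma turns a colouring without canonical cliques into an independent set in which the labels are well spread.

\begin{lemma}\label{lem:encode}
Let $G$ be a graph on $[n]$ with maximum degree at most $d$ for which $G\clra(K_\ell)$ fails. Then there are a list system $L$ and a map $\chi\colon E(G)\to\NN\cup Q$ such that
\begin{enumerate}[label=\upshape(\textit{\roman*})]
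\item\label{it:indep} $I=\{(e,\chi(e))\colon e\in E(G)\}$ is an independent set of $\cH_L$, and
\item\label{it:spread} for every family $(P_v)_{v\in[n]}$ of subsets of $Q$ of size at most $M$, at most $dn\sqrt{2M/q}$ edges $uv$ of $G$ satisfy $\chi(uv)\in P_u\cup P_v$.
\end{enumerate}
\end{lemma}

The second lemma says that a set spanning few hyperedges leaves little choice on a positive proportion of all pairs.

\begin{lemma}\label{lem:greedy}
Let $n\geq2M$, let $L$ be a list system, and let $A\subseteq V(\cH_L)$ span at most $N^{-\ell}\binom n\ell$ hyperedges. Then there are a set $X\subseteq[n]^{(2)}$ with $|X|\geq\alpha n^2$ and a family $(P_v)_{v\in[n]}$ of subsets of $Q$ of size at most $M$ such that
\begin{equation}\label{eq:restricted}
uv\in X\ \text{ and }\ (uv,c)\in A\qquad\Longrightarrow\qquad c\in P_u\cup P_v\,.
\end{equation}
\end{lemma}

\subsection{Containers}
For a hypergraph $\cH$, let $\Delta_j(\cH)$ be the largest number of hyperedges containing a given set of $j$ vertices. We use the container theorem of Balogh, Morris, and Samotij~\cite{BMS} and of Saxton and Thomason~\cite{ST} in the following form.

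\begin{thm}\label{thm:containers}
For all $m\geq2$, $\kappa\geq1$, and $\eps>0$ there is a $D>0$ with the following property. Suppose that $\cH$ is an $m$-uniform hypergraph with $e(\cH)>0$, that $\tau\in(0,1)$, and that
\begin{equation}\label{eq:codegree}
\Delta_j(\cH)\leq\kappa\,\tau^{j-1}\frac{e(\cH)}{v(\cH)}\qquad\text{for all $j\in[m]$.}
\end{equation}
Then there is a family $\cS$ of subsets of $V(\cH)$ of size at most $D\tau v(\cH)$, and for each $S\in\cS$ a set $A_S\subseteq V(\cH)$ spanning fewer than $\eps e(\cH)$ hyperedges, such that every independent set $I$ satisfies $S\subseteq I\subseteq S\cup A_S$ for some $S\in\cS$.
\end{thm}

This is~\cite[Theorem~2.2]{BMS} for the increasing family of all sets spanning at least $\eps e(\cH)$ hyperedges. The bound on $\Delta_1$ ensures that these sets have size at least $\eps v(\cH)/\kappa$, as required there.

We shall also use that a binomial random variable $Z$ with mean $\mu$ satisfies Chernoff's inequalities $\PP(Z\leq\mu/2)\leq e^{-\mu/8}$ and $\PP(Z\geq2\mu)\leq e^{-\mu/3}$.

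\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large and put $\tau=n^{-2/(\ell+1)}$. We first check~\eqref{eq:codegree} for $\cH_L$. Each pair has at most $3q$ available colours and labels, and every $\ell$-set supports a hyperedge because $q\geq m$. Hence
\[
v(\cH_L)\leq2qn^2\qquad\text{and}\qquad\binom n\ell\leq e(\cH_L)\leq(3q)^m\binom n\ell\,.
\]
Any $j$ vertices of a hyperedge correspond to $j$ distinct pairs. If these pairs cover $s$ elements of $[n]$, then
\[
j-1\leq\binom s2-1=\frac{(s-2)(s+1)}2\leq\frac{(s-2)(\ell+1)}2\,,
\]
so $n^{\ell-s}\leq\tau^{j-1}n^{\ell-2}$. Thus $\Delta_j(\cH_L)\leq(3q)^m\tau^{j-1}n^{\ell-2}$, and~\eqref{eq:codegree} holds with $\kappa=2q\ell^\ell(3q)^m$. Let $D$ be given by Theorem~\ref{thm:containers} for this $\kappa$ and $\eps=N^{-\ell}(3q)^{-m}$, and set
\[
\lambda=\frac{\alpha}{128q}\qquad\text{and}\qquad C=\frac D\lambda\log\frac1\lambda\,.
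\]

For every list system $L$, fix a family $\cS_L$ and containers $A_{L,S}$ as in Theorem~\ref{thm:containers}. By the choice of $\eps$, Lemma~\ref{lem:greedy} applies to each $A_{L,S}$, and we fix the resulting set $X_{L,S}$ together with its family $(P_v)_{v\in[n]}$. None of these choices involves the random graph.

Now let $p\geq C\tau$ and $G=G(n,p)$. For $S\in\cS_L$, let $\bar S\subseteq[n]^{(2)}$ be the set of first coordinates of the elements of $S$. If $|\bar S|=|S|$, we define $\cE(L,S)$ to be the event that
\begin{equation}\label{eq:event}
\bar S\subseteq E(G)\qquad\text{and}\qquad\big|E(G)\cap(X_{L,S}\smallsetminus\bar S)\big|\leq\frac{\alpha pn^2}4\,.
\end{equation}

Since $pn/\log n\to\infty$, asymptotically almost surely $G$ has maximum degree at most $2pn$. Suppose that this holds and that $G\clra(K_\ell)$ fails. We claim that one of the events $\cE(L,S)$ occurs. Take $L$, $\chi$, and $I$ from Lemma~\ref{lem:encode}, and choose $S\in\cS_L$ with $S\subseteq I\subseteq S\cup A_{L,S}$. As $S\subseteq I$, we have $|\bar S|=|S|$ and $\bar S\subseteq E(G)$. Every edge $uv$ of $G$ in $X_{L,S}\smallsetminus\bar S$ satisfies $(uv,\chi(uv))\in A_{L,S}$, and so $\chi(uv)\in P_u\cup P_v$ by~\eqref{eq:restricted}. By Lemma~\ref{lem:encode}\,\ref{it:spread} and~\eqref{eq:constants}, the number of such edges is at most
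\begin{equation}\label{eq:slack}
2pn^2\sqrt{2M/q}=\frac{\alpha pn^2}8\,.
\end{equation}
Thus $\cE(L,S)$ occurs.

It remains to show that asymptotically almost surely none of these events occurs. Every $S\in\cS_L$ has size at most $2qD\tau n^2\leq\alpha n^2/2$, so $|X_{L,S}\smallsetminus\bar S|\geq\alpha n^2/2$. The two conditions in~\eqref{eq:event} concern disjoint sets of pairs, and Chernoff's inequality gives
\[
\PP\big(\cE(L,S)\big)\leq p^{|S|}e^{-\alpha pn^2/16}\,.
\]
For each $L$, the choices of $\lambda$ and $C$ yield
\[
\sum_{S\in\cS_L}p^{|S|}
\leq\lambda^{-2qD\tau n^2}\sum_{S\subseteq V(\cH_L)}(\lambda p)^{|S|}
\leq\exp\Big(2qD\tau n^2\log\frac1\lambda+2q\lambda pn^2\Big)
\leq e^{\alpha pn^2/32}\,.
\]
Summing over all list systems, we find that the probability that some $\cE(L,S)$ occurs is at most $(qn)^{qn}e^{-\alpha pn^2/32}$. This tends to zero because $pn/\log n\to\infty$.
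\end{proof}

\section{Merging the rare colours}\label{sec:encode}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
Let $\phi\colon E(G)\to\NN$ be a colouring with no canonical $K_\ell$. For each vertex $v$, let $L_v$ consist of the $q$ colours that occur most often at $v$, breaking ties arbitrarily and allowing colours that do not occur. A colour outside $L_v$ then occurs at most $d/q$ times at $v$. After permuting the colours we may assume that all $L_v$ lie in $[qn]$, so that they form a list system.

Give every colour $c$ used by $\phi$ a label $h(c)\in Q$, independently and uniformly at random, and define
\[
\chi(uv)=\begin{cases}
\phi(uv)&\text{if $\phi(uv)\in L_u\cup L_v$,}\\
h(\phi(uv))&\text{otherwise.}
\end{cases}
\]
Then $I\subseteq V(\cH_L)$. A hyperedge inside $I$ would give a copy of $K_\ell$ in $G$ on which either $\chi=\phi$ is canonical or $\chi=h\circ\phi$ is injective. In the second case $\phi$ is injective as well. Both cases contradict the choice of $\phi$, so~\ref{it:indep} holds for every $h$.

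For $c\in Q$, let $d_c(v)$ be the number of edges $e$ at $v$ with $\chi(e)=c$. The sum $\sum_{c\in Q}d_c(v)^2$ counts the ordered pairs $(e,e')$ of labelled edges at $v$ with the same label, including those with $e=e'$. There are at most $d$ choices for $e$. Since $\phi(e)\notin L_v$, at most $d/q$ edges $e'$ at $v$ have $\phi(e')=\phi(e)$. Each of the other at most $d$ labelled edges at $v$ receives the label of $e$ with probability $1/q$. The expected value of the sum is therefore at most $2d^2/q$, and we can fix $h$ such that
\[
\sum_{v\in[n]}\sum_{c\in Q}d_c(v)^2\leq\frac{2d^2n}q\,.
\]
By the Cauchy--Schwarz inequality, the number of edges considered in~\ref{it:spread} is at most
\[
\sum_{v\in[n]}\sum_{c\in P_v}d_c(v)\leq\sqrt{Mn}\cdot\sqrt{2d^2n/q}=dn\sqrt{2M/q}\,.\qedhere
\]
\end{proof}

\section{The structure of a container}\label{sec:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
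We choose values $\psi(e)$ with $(e,\psi(e))\in A$ for some of the pairs $e\in[n]^{(2)}$. Call $e$ \emph{red} if $(e,c)\in A$ for some colour $c\in\NN$, and let $\psi(e)$ be any such colour. Put $t=\lceil n/M\rceil$ and go through the remaining pairs one at a time. If there is a label $c\in Q$ with $(e,c)\in A$ that has so far been used fewer than $t$ times at each end of the current pair $e$, set $\psi(e)=c$ for one such label and call $e$ \emph{blue}.

Let $X$ be the set of pairs that are neither red nor blue, and let $P_v$ be the set of labels that end up being used $t$ times at $v$. Then $|P_v|\leq n/t\leq M$. If $uv\in X$ and $(uv,c)\in A$, then $c$ is a label because $uv$ is not red, and $c\in P_u\cup P_v$ because $uv$ is not blue. This proves~\eqref{eq:restricted}.

To bound $|X|$ from below, let $(x_1,\dots,x_N)$ be a uniformly random sequence of distinct elements of $[n]$, and let $W=\{x_1,\dots,x_N\}$. At least one of the following happens:
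\begin{enumerate}[label=\upshape(\textit{\alph*})]
\item\label{it:X} $W$ contains a pair from $X$;
\item\label{it:clash} $W$ contains two blue pairs with the same label;
\item\label{it:edge} $W$ contains the support of a hyperedge spanned by $A$.
\end{enumerate}
Indeed, if~\ref{it:X} fails, then $W$ contains a red or a blue $K_R$ by the choice of $N$. A red $K_R$ contains a $K_\ell$ on which $\psi$ is canonical, by the choice of $R$. On a blue $K_R$ the map $\psi$ is injective unless~\ref{it:clash} holds. In both cases we obtain~\ref{it:edge}.

The assumption on $A$ shows that~\ref{it:edge} has probability at most $\binom N\ell N^{-\ell}\leq1/4$. For~\ref{it:clash}, consider two distinct pairs of indices $\{a,b\}$ and $\{i,j\}$, where $j\notin\{a,b\}$, and reveal $x_j$ last. If $x_ax_b$ is blue, then at most $t$ choices of $x_j$ make $x_ix_j$ blue with the same label. Since $n\geq2M=2N^4$, this has probability at most
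\[
\frac t{n-N+1}\leq\frac{3n/(2M)}{3n/4}=\frac2M\,.
\]
There are at most $N^4/8=M/8$ ways to choose the two pairs of indices, so~\ref{it:clash} also has probability at most $1/4$.

Hence~\ref{it:X} has probability at least $1/2$. This probability is at most $|X|\binom N2/\binom n2$, and so
\[
|X|\geq\frac12\cdot\frac{n(n-1)}{N(N-1)}\geq\frac{n^2}{2N^2}=\alpha n^2\,.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Deleting edges}
The gap between~\eqref{eq:event} and~\eqref{eq:slack} shows that asymptotically almost surely $G'\clra(K_\ell)$ for every $G'$ obtained from $G=G(n,p)$ by deleting at most $\alpha pn^2/8$ edges. Indeed, if this fails for some $G'$, then applying Lemma~\ref{lem:encode} to $G'$ shows, as before, that some $\cE(L,S)$ holds for $G$.

This recovers the Folkman-type corollary in~\cite{KS}. For $p=Cn^{-2/(\ell+1)}$ and $3\leq j<\ell$, the expected number of pairs of copies of $K_\ell$ sharing exactly $j$ vertices is
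\[
O\Big(n^{2\ell-j}p^{2m-\binom j2}\Big)=O\Big(pn^2\cdot n^{-(j-2)(\ell-j)/(\ell+1)}\Big)=o(pn^2)\,.
\]
By Markov's inequality we can destroy all such pairs by deleting $o(pn^2)$ edges. The resulting graph $G'$ satisfies $G'\clra(K_\ell)$, and no two copies of $K_\ell$ in it share three or more vertices. In particular, it is $K_{\ell+1}$-free.

\subsection{General graphs and hypergraphs}
Kam\v cev and Schacht~\cite[Section~5]{KS} ask about other ordered graphs and about hypergraphs. Even cycles were treated in~\cite{AKMMcycles}, in an unordered setting and with an additional logarithmic factor. Our proof gives the natural upper bound on the threshold in considerable generality.

Let $H$ be a $k$-uniform hypergraph on $[\ell]$, where $\ell>k\geq2$, and let $m_k(H)$ be the maximum of $(e(F)-1)/(v(F)-k)$ over all $F\subseteq H$ with $v(F)>k$. For a set $e=\{x_1<\dots<x_k\}$ and $J\subseteq[k]$, put $e_J=\{x_j\colon j\in J\}$. An order-preserving copy of $H$ is \emph{canonically coloured} if there is a $J\subseteq[k]$ such that two of its edges $e,e'$ have the same colour exactly when $e_J=e'_J$. For $k=2$ these are the four patterns above. The theorem of Erd\H os and Rado~\cite{ER} provides an $R$ such that every colouring of $[R]^{(k)}$ contains a canonically coloured copy of $H$.

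\begin{thm}\label{thm:general}
Suppose that $H$ has no isolated vertices and that $m_k(H)>1$. Then there is a $C>0$ such that, for $p\geq Cn^{-1/m_k(H)}$, asymptotically almost surely every edge colouring of the binomial random $k$-uniform hypergraph $G^{(k)}(n,p)$ contains a canonically coloured copy of $H$.
\end{thm}

\begin{proof}
We repeat the proof of Theorem~\ref{thm:main} with $k$-sets in place of pairs. Let $N$ be the two-colour Ramsey number of the complete $k$-uniform hypergraph on $R$ vertices. Put $m=e(H)$, $\tau=n^{-1/m_k(H)}$, $M=N^{2k}$, $\alpha=1/(2N^k)$, and $q=2^9M/\alpha^2$. The lists $L_T\subseteq[qn^{k-1}]$, the sets $P_T$, and all degrees now refer to $(k-1)$-sets $T$. The unions $L_u\cup L_v$ and $P_u\cup P_v$ become unions over the $(k-1)$-subsets of an edge. The hyperedges of $\cH_L$ are defined as before, using the order-preserving copy of $H$ on $U$ in place of $U^{(2)}$.

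In Lemma~\ref{lem:encode} the sums over vertices become sums over at most $n^{k-1}$ sets $T$, and the bound becomes $dn^{k-1}\sqrt{2M/q}$. In Lemma~\ref{lem:greedy} each label is used at most $t=\lceil n/M\rceil$ times at each $T$. There are at most $M/8$ pairs of distinct $k$-sets of indices, and for each we reveal last an index lying in only one of the two sets. The same estimates then give $|X|\geq\frac12\binom nk/\binom Nk\geq\alpha n^k$.

We have $v(\cH_L)\leq2qn^k$ and $\binom n\ell\leq e(\cH_L)\leq((k+1)q)^m\binom n\ell$. Any $j$ edges of $H$ cover at least $k+(j-1)/m_k(H)$ vertices, so $\Delta_j(\cH_L)\leq((k+1)q)^m\tau^{j-1}n^{\ell-k}$. Thus Theorem~\ref{thm:containers} applies with a constant $\kappa$ and $\eps=N^{-\ell}((k+1)q)^{-m}$. Finally, $m_k(H)>1$ implies $pn/\log n\to\infty$. Hence asymptotically almost surely every $(k-1)$-set has degree at most $2pn$, and the number of list systems is $e^{O(n^{k-1}\log n)}=e^{o(pn^k)}$. The union bound goes through with $n^k$ in place of $n^2$.
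\end{proof}

The condition $m_k(H)>1$ holds for all complete $k$-uniform hypergraphs on more than $k$ vertices and for all graphs containing a cycle. For forests the natural density is $p=C/n$, and there the union bound over list systems is too expensive.

\end{document}
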